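\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnonnum}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\ES}{E_{\mathcal{S}}}
\newcommand{\Su}{S_{\mathcal{S}}}
\newcommand{\Sr}{S^{r}_{\mathcal{S}}}
\newcommand{\Se}{S^{e}_{\mathcal{S}}}
\newcommand{\Sre}{S^{re}_{\mathcal{S}}}
\newcommand{\Sh}{S^{h}_{\mathcal{S}}}

\title{Decorated hypertrees and movable edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B. Oger has computed the generating series of decorated hypertrees and of their rooted, hollow and edge-pointed variants by means of box trees. We give a short direct proof of her theorem. An edge which hangs from one end of a path can just as well hang from the other end. The polynomial counting decorated hypertrees by degrees therefore depends only on the sum of its variables, and it is enough to count stars.
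\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A hypertree is a connected hypergraph without cycles. The enumeration of hypertrees goes back to the article \cite{Hus} of K. Husimi in statistical mechanics, and weighted hypertrees were later counted by C. Jensen, J. McCammond and J. Meier \cite{JMM} for a problem of group theory. In the article \cite{Oger}, B. Oger has given a common setting for such questions: every edge carries a structure of a given species $\cS$, and the hypertree is then said to be \emph{decorated}.

Let $\ES(k,n)$ be the number of ways to partition $\{1,\ldots,n\}$ into $k$ non-empty blocks and to put on each block a structure of the derivative $\cS'$. The purpose of this article is to simplify the proof of the main theorem of \cite{Oger}, which is Theorem \ref{main} below. A hypertree with $k$ edges is counted with the factor $t^{k-1}$.

\begin{thmnonnum}[B. Oger]
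For every species $\cS$, the series of decorated hypertrees, of rooted ones and of hollow ones are:
\begin{align*}
\Su(x)&=\frac{x}{t}+\sum_{n\geq 2}\sum_{k=1}^{n-1}\ES(k,n-1)(nt)^{k-1}\frac{x^n}{n!},\\
\Sr(x)&=\frac{x}{t}+\frac1t\sum_{n\geq 2}\sum_{k=1}^{n-1}\ES(k,n-1)(nt)^{k}\frac{x^n}{n!},\\
\Sh(x)&=\sum_{n\geq 1}\sum_{k=1}^{n}\ES(k,n)(nt)^{k-1}\frac{x^n}{n!}.
\end{align*}
They determine the two edge-pointed series:
\begin{equation*}
\Sre(x)=t\,\Sr(x)\,\Sh(x),\qquad \Se(x)=\Su(x)+\Sre(x)-\Sr(x).
\end{equation*}
\end{thmnonnum}

These formulas are usually reached in one of two ways. The first is to root the hypertree, to decompose it into a set partition and a tree-like arrangement of the blocks, and then to count the arrangements. In \cite{Oger} the arrangements are called box trees, and are counted by an induction involving a double sum. They can also be counted by an encoding and a decoding algorithm of Pr\"ufer type, as in the works of B. Selivanov \cite{Sel}, R. Bacher \cite{Bac1,Bac2} and B. Oger \cite{OgerP}. The second way, followed by I. Gessel and L. Kalikow in \cite{GK}, is to establish a functional equation and to solve it by Lagrange inversion.

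Our proof needs no box trees, no code, no recurrence and no inversion formula. Give a hypertree the weight $\prod_v x_v^{d(v)-1}$, where $d(v)$ is the number of edges containing $v$. For two vertices $u$ and $v$, the exponents of $x_u$ and $x_v$ count the edges which hang from the two ends of the path from $u$ to $v$. Each of these edges may hang from either end, so the total weight depends on $x_u$ and $x_v$ only through $x_u+x_v$. We may thus put all the weight on one vertex. Only the stars centred at this vertex remain, and they are the objects counted by $\ES$. The first three formulas follow by giving the variables the values $0$ and $1$.

\medskip

The closest earlier argument is the proof of Cayley's formula in the introduction of the article \cite{BM} of O. Bernardi and A. Morales, and the idea of transferring an edge between the ends of a path belongs to them. They transfer one marked edge of an ordinary tree, obtain a relation between the numbers of trees with two neighbouring degree sequences, and iterate it until they reach the star. Related moves of subtrees occur in the articles of L. Clarke \cite{Cla} and of L. Addario-Berry and S. Donderwinkel \cite{ABD}. What we add is that the transfer applies directly to decorated hypertrees, which removes the decomposition step, and that transferring all the edges at once removes the computation. The weighted formula of Proposition \ref{stars} is not new, as it follows from \cite[Theorem 1.2]{Bac1}. For the two edge-pointed relations we reproduce short known arguments, from \cite{Oger} and from \cite{GK} respectively. No result of these articles is assumed.

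\medskip

In \S1, we fix the definitions, describe how to detach an edge from a vertex and prove the two edge-pointed relations. In \S2, we introduce movable edges and prove the three explicit formulas, then the weighted refinement given in \cite{Oger}.

We write $[n]$ for $\{1,\ldots,n\}$. The letters $r$, $e$, $re$ and $h$ refer to the rooted, edge-pointed, rooted edge-pointed and hollow variants. A general reference on species is the book \cite{BLL}.

\section{Description of decorated hypertrees and first relations}

\subsection{From hypergraphs to incidence trees}

\begin{defi}
A \emph{hypergraph} on a finite set $V$ of \emph{vertices} is a set of subsets of $V$, its \emph{edges}, each having at least two elements. Its \emph{incidence graph} has a node for each vertex, a node for each edge, and an \emph{arc} between $v$ and $e$ whenever $v\in e$. The hypergraph is a \emph{hypertree} when $V$ is non-empty and the incidence graph is a tree. The \emph{degree} $d(v)$ of a vertex $v$ is the number of edges containing it.
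\end{defi}

This is the bipartite description of hypertrees of \cite[\S1.1]{Oger}. Paths will always be taken in the incidence tree.

\begin{defi}
A hypertree is \emph{rooted} when a vertex is marked, \emph{edge-pointed} when an edge is marked, and \emph{rooted edge-pointed} when an edge and one of its vertices are marked. A \emph{hollow hypertree} on $V$ is a hypertree on $V\sqcup\{\#\}$ in which the extra vertex $\#$, the \emph{gap}, has degree $1$.
\end{defi}

\subsection{Decorations and generating series}

A \emph{species} $\cS$ assigns a finite set $\cS(I)$ to each finite set $I$, functorially with respect to bijections. Its \emph{derivative} is given by $\cS'(I)=\cS(I\sqcup\{\bullet\})$.

\begin{defi}
A hypertree of any of the five kinds above is \emph{decorated} by choosing an element of $\cS(e)$ for each edge $e$. The series $\Su$, $\Sr$, $\Se$, $\Sre$ and $\Sh$ are the sums of $t^{k-1}x^n/n!$ over all $n\geq1$, all $k\geq 0$ and all decorated hypertrees of the corresponding kind on $[n]$ with $k$ edges.
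\end{defi}

When we replace a vertex of an edge by another one, we transport the decoration along the bijection which fixes the remaining vertices. By functoriality, the opposite replacement restores the decoration.

Let us make two remarks on the scope of the theorem. First, our definition gives $\ES(1,1)=\lvert\cS([2])\rvert$. This number is set to $1$ by convention in \cite{Oger}, but for a general species it must keep its natural value, since there are $\lvert\cS([2])\rvert$ decorated hypertrees on two vertices. Second, linear species, with values in finite-dimensional vector spaces, are covered too. A hypertree is then counted $\prod_e\dim\cS(e)$ times, and similarly for a partition. All the numbers involved are thus those of the species $I\mapsto[\dim\cS(I)]$, on which bijections act trivially.

\subsection{Relations}

We use only one operation on hypertrees, together with its inverse.

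\begin{defi}
Let $v$ be a vertex of an edge $e$ in a decorated hypertree. Removing the arc between $v$ and $e$ splits the incidence tree into two trees. The one containing $v$ is a decorated hypertree, possibly reduced to $v$. The other becomes a decorated hollow hypertree when $v$ is replaced by $\#$ in $e$. We say that we \emph{detach} $e$ from $v$.

Conversely, take a decorated hypertree, one of its vertices $v$, and a decorated hollow hypertree on a disjoint set. Replacing $\#$ by $v$ joins two trees by one arc, and so gives a decorated hypertree. We say that we \emph{fill} the gap with $v$.
\end{defi}

\begin{prop}\label{relations}
For every species $\cS$, we have:
\begin{equation*}
\Sre=t\,\Sr\,\Sh \qquad\text{and}\qquad \Sr+\Se=\Sre+\Su.
\end{equation*}
\end{prop}

\begin{proof}
\begin{itemize}
\item Detaching the marked edge from the root turns a rooted edge-pointed decorated hypertree into a rooted one and a hollow one on complementary sets of vertices. Filling the gap with the root is the inverse map. If the two pieces have $i$ and $j$ edges, the whole is counted with $t^{i+j-1}=t\cdot t^{i-1}\cdot t^{j-1}$. This gives the first relation.
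\item A decorated hypertree is counted in $\Sr+\Se$ once for each node of its incidence tree, in $\Sre$ once for each arc, and in $\Su$ once. The second relation says that a tree has one more node than it has arcs.\qedhere
\end{itemize}
\end{proof}

\section{Counting decorated hypertrees using movable edges}

\subsection{Movable edges}

\begin{defi}
For $n\geq2$ and $k\geq1$, the \emph{weight} of a decorated hypertree $H$ on $[n]$ and the polynomial $P_{n,k}$ are:
\begin{equation*}
W(H)=\prod_{v\in[n]}x_v^{d(v)-1},\qquad P_{n,k}(x_1,\ldots,x_n)=\sum_H W(H),
\end{equation*}
where the sum runs over the decorated hypertrees on $[n]$ with $k$ edges.
\end{defi}

\begin{prop}\label{movable}
For distinct vertices $u$ and $v$, the polynomial $P_{n,k}$ depends on $x_u$ and $x_v$ only through $x_u+x_v$.
\end{prop}

\begin{proof}
Let $H$ be a hypertree of the sum and $\gamma$ its path from $u$ to $v$. Call an edge \emph{movable} if it contains $u$ or $v$ and does not lie on $\gamma$. As paths in a tree are unique, no movable edge contains both $u$ and $v$, and each of $u$ and $v$ belongs to exactly one edge of $\gamma$. The exponents of $x_u$ and $x_v$ in $W(H)$ are therefore the numbers of movable edges at $u$ and at $v$.

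Detach every movable edge from $u$ or $v$. If there are $m$ of them, then $H$ falls into $m$ decorated hollow hypertrees and one decorated hypertree $K$, which contains $\gamma$ and in which $u$ and $v$ have degree $1$. Now fill each of the $m$ gaps with $u$ or with $v$, independently. The hollow pieces have disjoint non-empty sets of vertices, so this gives $2^m$ distinct decorated hypertrees on $[n]$ with $k$ edges. In each of them the path from $u$ to $v$ is still $\gamma$, and the movable edges are the $m$ filled ones. Hence they are exactly the hypertrees which fall into the same pieces as $H$. Their total weight is:
\begin{equation*}
(x_u+x_v)^m\prod_{w\neq u,v}x_w^{d(w)-1}.
\end{equation*}
Grouping the hypertrees according to their pieces, we write $P_{n,k}$ as a sum of such terms.
\end{proof}

\begin{exple}
Figure \ref{class} shows one of these groups, for $u=1$ and $v=2$. The hypertree $K$ has the single edge $\{1,2,3\}$, and the hollow pieces are $\{\#,4,5\}$ and $\{\#,6\}$.
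\end{exple}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\foreach \dx/\pa/\pb/\qa/\qb/\qc in {0/0/0/-0.3/0.6/1.5, 3/0/1.2/-0.3/0.6/1.5, 6/1.2/0/0.6/1.5/-0.3, 9/1.2/1.2/0.6/1.5/-0.3}{
\begin{scope}[shift={(\dx,0)}]
\draw[fill=gray!60] (0,0) -- (1.2,0) -- (0.6,-0.8) -- cycle;
\draw[fill=gray!20] (\pa,0) -- (\qa,1) -- (\qb,1) -- cycle;
\draw (\pb,0) -- (\qc,1);
\draw[fill=white] (0,0) circle (0.2) node{$1$};
\draw[fill=white] (1.2,0) circle (0.2) node{$2$};
\draw[fill=white] (0.6,-0.8) circle (0.2) node{$3$};
\draw[fill=white] (\qa,1) circle (0.2) node{$4$};
\draw[fill=white] (\qb,1) circle (0.2) node{$5$};
\draw[fill=white] (\qc,1) circle (0.2) node{$6$};
\end{scope}}
\draw (0.6,-1.4) node{$x_1^2$};
\draw (3.6,-1.4) node{$x_1x_2$};
\draw (6.6,-1.4) node{$x_1x_2$};
\draw (9.6,-1.4) node{$x_2^2$};
\end{tikzpicture}
\caption{Four hypertrees of total weight $(x_1+x_2)^2$.\label{class}}
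\end{figure}

\subsection{Enumeration by reduction to stars}

\begin{prop}\label{stars}
For $n\geq2$ and $k\geq1$, we have:
\begin{equation*}
P_{n,k}(x_1,\ldots,x_n)=\ES(k,n-1)\,(x_1+\cdots+x_n)^{k-1}.
\end{equation*}
\end{prop}

\begin{proof}
By Proposition \ref{movable}, we can add any argument of $P_{n,k}$ to the first one and replace it by $0$. Hence:
\begin{equation*}
P_{n,k}(x_1,\ldots,x_n)=P_{n,k}(x_1+\cdots+x_n,0,\ldots,0).
\end{equation*}
A hypertree contributes to the right-hand side only if $2,\ldots,n$ all have degree $1$. The path from an edge to the vertex $1$ cannot go through such a vertex, so every edge contains $1$. The hypertree is thus a \emph{star}: its edges are the sets $B\cup\{1\}$, where $B$ runs over the $k$ blocks of a partition of $\{2,\ldots,n\}$. Every such partition gives a star, and a decoration of $B\cup\{1\}$ is an $\cS'$-structure on $B$. There are therefore $\ES(k,n-1)$ decorated stars. As $d(1)=k$, each contributes $(x_1+\cdots+x_n)^{k-1}$.
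\end{proof}

We can now prove the theorem of the introduction.

\begin{thm}[\cite{Oger}]\label{main}
For every species $\cS$, we have:
\begin{align}
\Su(x)&=\frac{x}{t}+\sum_{n\geq 2}\sum_{k=1}^{n-1}\ES(k,n-1)(nt)^{k-1}\frac{x^n}{n!},\label{plain}\\
\Sr(x)&=\frac{x}{t}+\frac1t\sum_{n\geq 2}\sum_{k=1}^{n-1}\ES(k,n-1)(nt)^{k}\frac{x^n}{n!},\label{rooted}\\
\Sh(x)&=\sum_{n\geq 1}\sum_{k=1}^{n}\ES(k,n)(nt)^{k-1}\frac{x^n}{n!},\label{hollow}
\end{align}
together with $\Sre=t\,\Sr\,\Sh$ and $\Se=\Su+\Sre-\Sr$.
\end{thm}

\begin{proof}
The upper bounds on $k$ come from the vanishing of $\ES(k,n)$ for $k>n$.
\begin{itemize}
\item The hypertree on one vertex is the only one without edges, and it gives the term $x/t$. For $n\geq2$, the number of decorated hypertrees on $[n]$ with $k$ edges is $P_{n,k}(1,\ldots,1)=\ES(k,n-1)\,n^{k-1}$. This is Equation \eqref{plain}.
\item Each of them has $n$ possible roots, which gives Equation \eqref{rooted}.
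\item Naming the gap $n+1$, a hollow hypertree on $[n]$ is a hypertree on $[n+1]$ whose weight does not involve $x_{n+1}$. The number of decorated ones with $k$ edges is thus $P_{n+1,k}(1,\ldots,1,0)=\ES(k,n)\,n^{k-1}$. This is Equation \eqref{hollow}.
\item The two remaining relations are Proposition \ref{relations}.\qedhere
\end{itemize}
\end{proof}

\subsection{Refinement by petioles}

The weighted formulas of \cite[\S2.3]{Oger} come from the same polynomial. In a rooted or hollow hypertree on $[n]$, the \emph{petiole} of an edge is its vertex closest to the root or to the gap. Let $p(v)$ be the number of edges with petiole $v$.

\begin{cor}
Let $k\geq1$. The sum of $\prod_{v\in[n]}x_v^{p(v)}$ over the decorated hypertrees on $[n]$ with $k$ edges is:
\begin{itemize}
\item $\ES(k,n-1)\,(x_1+\cdots+x_n)^{k}$ for rooted hypertrees, where $n\geq2$,
\item $\ES(k,n)\,(x_1+\cdots+x_n)^{k-1}$ for hollow hypertrees, where $n\geq1$.
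\end{itemize}
\end{cor}

\begin{proof}
A root is the petiole of all the edges containing it. Any other vertex of $[n]$ is the petiole of all of them except the one leading to the root or to the gap. The two sums are therefore $(x_1+\cdots+x_n)P_{n,k}(x_1,\ldots,x_n)$ and $P_{n+1,k}(x_1,\ldots,x_n,0)$, and Proposition \ref{stars} gives their values.
\end{proof}

\end{document}
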